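\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\step}[2]{\vskip.15cm\noindent{\bf Step #1 - #2:}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Global Solutions and Whirling for a Viscoelastic String}
\author{Claude}
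\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The spatial motion of a taut, perfectly flexible string with fixed ends is studied without geometric approximation. The tension is a function of the stretch and of its rate, as frame-indifference requires of a Kelvin--Voigt material. The transverse displacement then solves a quasilinear wave equation whose linearization has neither damping nor dispersion. We prove that small smooth data nevertheless give global smooth solutions. If the angular momentum about the axis of the string is nonzero, the solution converges to a steady whirling motion, and only the lowest whirling mode is stable. If it is zero, the string comes to rest, and, unless the motion is purely longitudinal, its energy decays like $1/t$ up to a small loss in the exponent. The proof combines a normal form whose resonant part has a sign, a \L ojasiewicz inequality that is uniform over the whirling modes, and time-differentiated energy estimates in a rotating frame.
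\\[.15cm]
\noindent {\bf Key terms}: nonlinear string, viscoelasticity, frame-indifference, global existence, whirling
\\[.15cm]
\noindent {\bf MSC 2020}: 74K05, 74D10, 74H20, 74H40, 35M33, 35B40
\end{abstract}

\section{Introduction}
\subsection{Motivation and Background}
The taut string is the working model for musical instruments, cables and running yarn. Its vibrations are nonlinear, because a deflection stretches the string and so changes the tension. Without dissipation the exact equations form a quasilinear hyperbolic system, and arbitrarily small solutions can lose smoothness in finite time \cite{KM}. Real strings have internal friction. It is natural to ask whether this friction alone keeps the motion smooth, and what it does to the motion in the long run.

The question is delicate because internal friction must be {\em frame-indifferent}: it cannot resist a rigid rotation \cite{antman,antman98}. A perfectly flexible string can therefore dissipate energy only by changing its local length. A transverse wave does not change the length to first order, so the linearized transverse motion is undamped. Some exact motions are undamped as well. A string that whirls like a skipping rope keeps its stretch constant in time and loses no energy.

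\subsection{Spatial Motions of a Taut String}
Identify $\R^3$ with $\R\times\C$. The material point $s\in[0,\pi]$ has position $r=(s+x,y)$, where $x(s,t)\in\R$ is the longitudinal and $y(s,t)\in\C$ the transverse displacement. In suitable units the {\bf equations of motion} are \cite[Chapter 2]{antman}
\begin{equation}\label{string}
\begin{cases}
r_{tt}=\Big(\hat N(\nu,\nu_t)\,\dfrac{r_s}{\nu}\Big)_s,\qquad \nu=|r_s|,\\[.2cm]
(x,y)=0\quad\text{at } s=0 \text{ and } s=\pi,\\
(x,y)=(x_0,y_0),\quad (x_t,y_t)=(x_1,y_1)\quad\text{at } t=0 .
\end{cases}
\end{equation}
Our only assumptions on the tension $\hat N$ are that it is smooth near $(1,0)$ and that
\begin{equation}\label{law}
\hat N(1,0)=1,\qquad \kappa:=\partial_1\hat N(1,0)>0,\qquad \mu:=\partial_2\hat N(1,0)>0 .
\end{equation}

The closest earlier work concerns longitudinal motions, $y\equiv0$. For these, global existence is classical, even for large data \cite{GMM,dafermos,AS96}. Antman and Seidman \cite{AS05} treat spatial motions of viscoelastic {\em rods}, and Potier-Ferry \cite{PF} treats small motions of three-dimensional bodies. In those models the viscosity also acts on bending or shear, so that every deformation is damped. For strings, transverse damping is usually supplied by an added term $y_t$ or $-y_{sst}$. This is the practice for Kirchhoff's approximation \cite{yamada,nishihara,GB}, and also in recent computations with the exact model \cite{tufillaro}. Neither term is frame-indifferent.

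In the language of hyperbolic--parabolic systems, \eqref{string} violates the Shizuta--Kawashima condition \cite{SK}. Global results for partially dissipative systems without this condition are given in \cite{zeng,BZ,QW,BN}. They are posed on the whole space, where waves spread out or separate. On a finite string the same waves meet again in every period.

Steady whirling was studied by Kolodner \cite{kolodner} and Caughey \cite{caughey}; see also \cite[Chapter 6]{antman}. Caughey found the whirling modes of an undamped elastic string to be orbitally stable. The convergence proved below resembles the behavior of a rigid body with a liquid-filled cavity, which tends to a permanent rotation \cite{DGMZ}. There the undamped part of the system is finite dimensional, whereas here it is a quasilinear wave equation.

To our knowledge, global existence for \eqref{string} was not known for any open set of data, even for planar motions. {\bf We prove it for all sufficiently small smooth data, and we determine the long-time behavior.}

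\subsection{The Results of This Paper}
Section \ref{model} rewrites the equations. Section \ref{setup} constructs the whirling modes and sets up an a priori hypothesis. Each of the next four sections states one theorem, outlines its proof, and then gives the details.

Section \ref{nf} shows that a high Sobolev norm of the transverse wave is {\em almost nonincreasing} (Theorem \ref{th:nf}).

Section \ref{loj} shows that a solution which loses little energy during two periods is {\em close to an exact whirl}, in a quantitative sense (Theorem \ref{th:loj}).

Section \ref{global} contains the first main result, {\em global existence of smooth solutions for small data} (Theorem \ref{th:global}).

Section \ref{asym} contains the second main result, {\em convergence to a whirl or to rest, with rates} (Theorem \ref{th:asym}). It also shows that viscosity destabilizes every whirling mode except the lowest (Corollary \ref{cor}).

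Section \ref{open} lists the limitations of these results and some open questions.

\subsection{Main Difficulties and Contributions}
The {\bf difficulties} are as follows.
\begin{itemize}\setlength\itemsep{.1em}
\item Direct estimates let Sobolev norms grow at a rate comparable to the energy. The energy is not integrable in time when the string whirls, and is at best borderline otherwise.
\item The transverse frequencies are integers, so the cubic interactions have resonances that no change of variables removes.
\item There are infinitely many branches of whirls. A solution may linger near many of them, for arbitrarily long times.
\end{itemize}
The {\bf new ingredients} are these.
\begin{itemize}\setlength\itemsep{.1em}
\item The resonant cubic interactions decrease {\em every} Sobolev norm of integer order; see \eqref{sign}.
\item The dissipation observes the product of the left-moving and right-moving waves. This gives a \L ojasiewicz inequality with a nearly optimal exponent, uniformly down to zero amplitude.
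\item Two different top-order energies are used, one near the whirls and one away from them. The errors made in passing between them are summable over the modes.
\end{itemize}
Several of the tools are borrowed. Normal form corrections of the energy come from \cite{shatah,HITW}, and damping through a nonlinear resonance appears in \cite{SW}. The use of \L ojasiewicz inequalities for evolution equations goes back to \cite{simon}; see \cite{HJ} for damped waves. Differentiating in time and letting Kelvin--Voigt damping control the highest-order coupling is a known device, used for instance in \cite{DW} for an inextensible beam.

\section{The PDE Model}\label{model}
\subsection{Stretch and Direction}
We write
\[
u=\nu-1,\qquad q=r_s,\qquad \tau=q/\nu,\qquad N=\hat N(\nu,\nu_t),\qquad a=N/\nu,\qquad c=\sqrt a .
\]
Thus $u$ is the strain, $c$ is the speed of transverse waves, and $r_{tt}=(ar_s)_s$. Near the rest state, $\tau=(\sqrt{1-|w|^2},w)$ with $w=y_s/\nu$, and $1+x_s=\sqrt{\nu^2-|y_s|^2}$. Differentiating in $s$ gives $(\nu\tau)_{tt}=(N\tau)_{ss}$. The component of this equation along $\tau$ and its transverse component are
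\begin{align}
u_{tt}-N_{ss}&=Q:=\nu|\tau_t|^2-N|\tau_s|^2,\label{strain}\\
\nu w_{tt}-Nw_{ss}&=2N_sw_s-2\nu_tw_t-Qw.\label{direction}
\end{align}
Here $Q$ is a smooth function of $(y_s,y_{ss},y_{st},u,u_s,u_t)$, and its Taylor series begins with the null form $|y_{st}|^2-|y_{ss}|^2$.

\subsection{Damping}
The linear part of \eqref{strain} is the strongly damped operator
\[
\cL=\partial_t^2-\kappa\partial_s^2-\mu\partial_s^2\partial_t .
\]
It multiplies $e^{i(\zeta t+\xi s)}$ by $\Lambda(\zeta,\xi)=-\zeta^2+(\kappa+i\mu\zeta)\xi^2$. We have
\begin{equation}\label{symbol}
|\Lambda(\zeta,\xi)|\gtrsim\zeta^2+\langle\zeta\rangle\xi^2\qquad(\zeta\in\R,\ \xi\in\mathbb Z),
\end{equation}
where $\langle\zeta\rangle=1+|\zeta|$. Indeed, for $\xi\ne0$ the term $\langle\zeta\rangle\xi^2$ is controlled by the real part when $|\zeta|$ is small and by the imaginary part otherwise, while $\zeta^2\le|\Lambda|+\kappa\xi^2$. By contrast, the linear part of \eqref{direction} is the free wave operator.

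\section{Functional Setup and Basic Notions}\label{setup}
\subsection{Notation}
We extend $x$ and $y$ to odd functions on $\T=\R/2\pi\mathbb Z$. The equation respects this symmetry, and it encodes the boundary conditions. The functions $u,N,a,c$ are then even. We put $f^\vee(s)=f(-s)$ and $f^{\ev}=\frac12(f+f^\vee)$. An integral without limits is the mean over $\T$, a dot is the real inner product, and $\nabla=(\partial_t,\partial_s)$. The norm of $H^j(\T)$ is $\|\cdot\|_j$, and $\|\cdot\|=\|\cdot\|_0$.

Let $L=4\pi$. A {\em window} is a time interval $[t-L,t]$. The norm of $H^j(\T\times[t-L,t])$ is written $|\cdot|_{j,t}$, or $|\cdot|_j$ when the window is understood. We also put
\[
[u]_{j,t}=|(u,u_t,u_{tt},u_{ss},u_{sst})|_{j,t}.
\]
By Poincar\'e's inequality in $s$, $[u]_{m-1,t}$ controls $|u|_{m+1,t}$. The transverse wave is described by either of
\[
p=y_t+y_s,\qquad P=y_t+cy_s .
\]
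In each case the two summands are the odd and the even part. In particular $\|p\|_j^2=\|y_t\|_j^2+\|y_s\|_j^2$ and $P^{\ev}=cy_s$.

\subsection{Energy and Angular Momentum}
Let $W(\nu)=\int_1^\nu\hat N(\nu',0)\,d\nu'$, and define
\[
E=\int\tfrac12|r_t|^2+W(\nu),\qquad J=\int\operatorname{Im}(\bar y\,y_t).
\]
The angular momentum $J$ is conserved, and
\begin{equation}\label{energy}
\frac{dE}{dt}=-\int\big(\hat N(\nu,\nu_t)-\hat N(\nu,0)\big)\nu_t\sim-\|u_t\|^2
\end{equation}
when $u$ and $u_t$ are uniformly small. Since $\int x_s=0$, we have
\begin{align}
E&=\tfrac12\int\big(|r_t|^2+\kappa x_s^2+|y_s|^2\big)+O\Big(\int|(x_s,y_s)|^3\Big),\label{coercive}\\
\int u&=\int\big(\nu-\sqrt{\nu^2-|y_s|^2}\big).\label{mean}
\end{align}

\subsection{Whirling Modes}\label{whirls}
With $X$ and $Y$ real and odd, $r=(s+X(s),Y(s)e^{i\omega t})$ solves the equation if and only if
\[
(a(1+X'))'=0,\qquad (aY')'+\omega^2Y=0,\qquad a=\hat N(\nu,0)/\nu .
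\]
Such a state is a critical point of $E-\omega J$. The linearization at zero is $(\kappa X'',Y''+\omega^2Y)$. At $\omega=1$ its kernel is spanned by $(0,\sin s)$, and the eigenvalue crosses zero transversally. The Crandall--Rabinowitz theorem \cite{CR} gives a smooth curve of solutions with
\[
X=O(\alpha^2),\qquad Y=\alpha\sin s+O(\alpha^3),\qquad \omega=1+O(\alpha^2),
\]
where the remainders are measured in any fixed $C^j$ norm. By symmetry, $E$ and $J$ are even in $\alpha$, hence smooth functions of $\alpha^2$. Both equal $\alpha^2/2+O(\alpha^4)$. So $E=\Phi(J)$ along the curve, where $\Phi(b)=b+O(b^2)$ is smooth. Criticality gives $\omega=\Phi'(J)$. We extend $\Phi$ smoothly to small negative $b$.

For small $b>0$, let $X,Y$ be the profiles with $\alpha>0$ and angular momentum $b$. For $k\in\mathbb Z\setminus\{0\}$ and $\vartheta\in\R$, rescaling gives the {\em whirl of mode $k$},
\begin{equation}\label{whirl}
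r^{k,b,\vartheta}=\big(s+k^{-1}X(ks),\ k^{-1}Y(ks)\,e^{i(\omega t+\vartheta)}\big),\qquad\omega=k\Phi'(b).
\end{equation}
Its energy is $\Phi(b)$ and its angular momentum is $b/k$. Quantities attached to a whirl carry an asterisk. For example,
\[
p_*=\big(\alpha e^{iks}+O(\alpha^3)\big)e^{i(\omega t+\vartheta)},\qquad c_*=1+O(\alpha^2),
\]
and each derivative costs a factor $O(|k|)$.

\subsection{Definition of Solutions}
\begin{definition}
Data $(x_0,y_0,x_1,y_1)$ are {\em admissible} if their odd extensions belong to $C^\infty(\T)$. A {\em solution} is a smooth pair $(x,y)$, odd in $s\in\T$, that satisfies \eqref{string}, has $1+x_s>0$, and keeps $(\nu,\nu_t)$ in a fixed small neighborhood of $(1,0)$.
\end{definition}

\begin{proposition}\label{local}
For each $m$ there is an integer $m_0$ with the following property. If the data are admissible and
\[
\ve:=\|(x_0,y_0,x_1,y_1)\|_{m_0}
\]
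is small, there is a unique solution on a maximal interval $[0,T^*)$. Moreover $T^*>2L$ and $\|(x,y)\|_{C^{m+6}(\T\times[0,2L])}\lesssim\ve$. If $\|(u,u_t,y_s,y_t)\|_4$ stays below a fixed small constant, then $T^*=\infty$.
\end{proposition}
\begin{proof}
Since $\mu>0$, the constitutive law can be solved as $\nu_t=\mathcal G(\nu,N)$ with $\mathcal G_N>0$. Then \eqref{strain} becomes the parabolic equation $\mathcal G_NN_t-N_{ss}=Q-\mathcal G_\nu\mathcal G$. The equation for $\nu$ and \eqref{direction} form a symmetric hyperbolic system for $(\nu,w,w_t,w_s)$, in which $N$ enters only through $N$ and $N_s$.

This is a composite hyperbolic--parabolic system in the sense of \cite{VH} and \cite[Chapter II]{kawashima}, whose energy method applies unchanged on $\T$. It gives local existence and uniqueness in $H^3$, with a time of existence that depends only on the norm, and persistence of higher regularity. The rest state is a solution, so on $[0,2L]$ the Sobolev norms of a small solution are bounded by a multiple of their initial values. Each time derivative costs at most two space derivatives, which determines $m_0$.

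Equations \eqref{strain}--\eqref{direction} imply $(\nu\tau)_{tt}=(N\tau)_{ss}$, and we recover $r$ by integrating $r_{tt}=(N\tau)_s$ in time. Oddness follows from uniqueness.
\end{proof}

\subsection{The A Priori Hypothesis}
We first record the linear estimate for the strain.

\begin{lemma}\label{linear}
There is $\lambda>0$ such that every smooth $v$ with zero mean in $s$ satisfies, for $t\ge L$,
\[
[v]_{0,t}\lesssim e^{-\lambda t}[v]_{0,L}+\sup_{L\le t'\le t}e^{-\lambda(t-t')}|\cL v|_{0,t'} .
\]
\end{lemma}
\begin{proof}
For $\xi\ne0$ and small $\lambda$, the bound \eqref{symbol} persists, with $|\zeta|$ in place of $\zeta$, in the strip $|\operatorname{Im}\zeta|\le2\lambda$. The zeros of $\Lambda(\cdot,\xi)$ lie in the upper half-plane, hence above this strip. Suppose $v$ vanishes near $t=0$. Then $v$ up to time $t$ is determined by $\cL v$ up to time $t$, and Plancherel's theorem gives
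\[
\int_0^te^{4\lambda t'}\|(v,v_t,v_{tt},v_{ss},v_{sst})\|^2dt'\lesssim\int_0^te^{4\lambda t'}\|\cL v\|^2dt'.
\]
In general, apply this to $\chi(t)v$, where $\chi=0$ near $0$ and $\chi=1$ on $[L,\infty)$. Summing the right side over windows gives a geometric series.
\end{proof}

Fix a large even integer $m$, and set
\[
\cX(t)=|\nabla y|_{m,t}+[u]_{m-1,t}+\sup_{[t-L,t]}\|P\|_m,\qquad \cE(t)=\tfrac12\|\partial_s^mP(t)\|^2 .
\]
Choose $\eta\le1$ so small that $\cX\le\eta$ implies the smallness needed in \eqref{energy} and in Proposition \ref{local}, and makes $E$ comparable to the quadratic part of \eqref{coercive}. Until the end of Section \ref{global} we assume that
\begin{equation}\label{H}
\cX(t)\le\eta\quad\text{for } L\le t\le T,\qquad\text{where } 2L\le T<T^*.\tag{H}
\end{equation}

{\em The letter $\sigma$ denotes a number $C_0/m$, where $C_0$ is an absolute constant that may increase from line to line.} It increases finitely often, and we take $m$ so large that always $\sigma\le1/200$. Implicit constants depend on $m$ and $\hat N$, but not on $T$ or on the data. The size $\ve$ of the data is small in terms of $m$ and $\hat N$.

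We measure the amplitude of the solution by
\[
\rho(t)=\ve^{1/4}e^{-\lambda t/4}+\sup_{L\le t'\le t}e^{-\lambda(t-t')/4}\sqrt{E(t'-L)} .
\]
This function is nonincreasing, $\rho\lesssim\ve^{1/4}$, and $\rho(t')\le e^{\lambda(t-t')/4}\rho(t)$ for $t'\le t$. Lemma \ref{linear} therefore has the following consequence for $0\le d\le4$:
\begin{equation}\label{transfer}
[v]_{0,L}\lesssim\ve\ \text{ and }\ |\cL v|_{0,t}\lesssim\rho(t)^d\ \text{ for all }t\quad\Longrightarrow\quad[v]_{0,t}\lesssim\rho(t)^d\ \text{ for all }t.
\end{equation}

For $d\ge1$ and $j\ge m-4$, we write $f\in O^d_j$ if
\[
|f|_{0,t}\lesssim\rho(t)^{d-\sigma}\quad\text{and}\quad|f|_{j,t}\lesssim\rho(t)^{d-1-\sigma}\qquad(L\le t\le T).
\]
By interpolation, the $C^{10}$ norm of such an $f$ on the window is $O(\rho^{d-\sigma})$. A derivative maps $O^d_j$ to $O^d_{j-1}$. By Moser's inequalities, $O^d_j\cdot O^{d'}_j\subset O^{d+d'}_j$, and $O^d_j$ is preserved by smooth functions that vanish at zero.

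\begin{lemma}[The strain is quadratic]\label{quadratic}
Under \eqref{H} the following hold.
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] $u,u_t,u_{tt},u_{ss},u_{sst}\in O^2_{m-1}$, and $u,\,u_t,\,a-1,\,c-1,\,x_s,\,x_t\in O^2_m$.
\item[(ii)] At each time in a window, $\|P-p\|_m\lesssim\rho$. In particular $\|p\|_m\lesssim1$.
\item[(iii)] $\rho(t)\lesssim\sqrt{E(t)}+\ve^{1/4}e^{-\lambda t/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{H} and \eqref{coercive}, $\nabla y,u,u_t\in O^1_m$ and $u_{sst}\in O^1_{m-1}$. Write \eqref{strain} as
\begin{equation}\label{Lu}
\cL u=Q+\partial_s^2\big(\hat N(1+u,u_t)-1-\kappa u-\mu u_t\big).
\end{equation}
By the chain rule the right side is in $O^2_{m-1}$. Apply \eqref{transfer} to $u-\int u$ and to its derivatives of order at most $m-1$. For the mean, \eqref{mean} gives $\int u\in O^2_m$, and $\int u_{tt}=\int Q\in O^2_{m-1}$. This proves the claims about $u$, and those about $a$ and $c$ follow. For $x$, use $1+x_s=\sqrt{\nu^2-|y_s|^2}$, $x_{tt}=(a(1+x_s))_s$ and $\int x_t=0$.

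(ii) The function $\partial_s^mu_{tt}$ is a derivative of order $m-1$ of $u_{sst}$. By (i) and the Sobolev embedding in time, $\|(u,u_t)\|_m\lesssim\rho^{1-\sigma}$ at each time. Now use $P-p=(1-1/c)P^{\ev}$.

(iii) By (i) and \eqref{energy}, the energy lost in the window ending at $t''\le t$ is at most $C\rho(t'')^3\lesssim\ve^{1/4}\rho(t)^2e^{\lambda(t-t'')/2}$. Summing over windows gives
\[
e^{-\lambda(t-t')/2}E(t'-L)\le E(t)+C\ve^{1/4}\rho(t)^2 .
\]
Insert this in the definition of $\rho$ and absorb the last term.
\end{proof}

\section{The Top-Order Energy and Its Normal Form}\label{nf}
\subsection{Statement of the Theorem}
\begin{theorem}\label{th:nf}
Assume \eqref{H}. For $L\le t_1\le t_2\le T$,
\[
\cE(t_2)\le\cE(t_1)+C\rho(t_1)+C\int_{t_1}^{t_2}\rho^3\,dt .
\]
\end{theorem}

\subsection{Outline of the Proof}
A direct estimate would give $\rho^{2-\sigma}$ in place of $\rho^3$. To do better, we express the strain as an explicit quadratic function of $P$, up to a small error. Then $d\cE/dt$ is a quartic form in $P$. Its resonant part is nonpositive. The rest is the time derivative of a small correction, and we check that this correction causes no loss of derivatives.

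\subsection{Proof of Theorem \ref{th:nf}}
In this section we regard $P$ as $\R^2$-valued. Its Fourier coefficients $P_k$ lie in $\C^2$, and the dot product is extended bilinearly. Norms in time are taken over one window.

\step{1}{The Transport Equation} From $y_{tt}=(c^2y_s)_s$ we obtain
\begin{equation}\label{transport}
P_t=P_s+R,\qquad R=\beta P_s+gP^{\ev},\qquad\beta=c-1,\quad g=c_s+c_t/c .
\end{equation}
By Lemma \ref{quadratic}, $P\in O^1_m$ and $R\in O^3_{m-1}$. For arbitrary functions $\beta$ and $g$, the usual commutator estimate gives
\begin{equation}\label{comm}
\|\partial_s^m(\beta P_s+gP^{\ev})-\beta\partial_s^{m+1}P\|\lesssim\|(\beta_s,g)\|_1\|P\|_m+\|(\beta_s,g)\|_m\|P\|_2 .
\end{equation}
After an integration by parts, the same right side, multiplied by $\|P\|_m$, bounds
\[
I(\beta,g):=\int\partial_s^mP\cdot\partial_s^m(\beta P_s+gP^{\ev}).
\]
With $\beta$ and $g$ as in \eqref{transport}, we have $d\cE/dt=I(\beta,g)$.

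\step{2}{The Quadratic Part of the Strain} For a symbol $M(k,l)$, put
\[
\cB_M(U,V)=\sum_{k,l}M(k,l)\,U_k\cdot V_l\;e^{i(k-l)s},\qquad\cB_M=\cB_M(P,P),\qquad\zeta=k+l,\quad\xi=k-l .
\]
By parity, $|y_{st}|^2-|y_{ss}|^2=p_s\cdot(p_s)^\vee$. Lemma \ref{quadratic} shows that $w-y_s$ and $P-p$ are in $O^3_m$. Hence \eqref{Lu} reads
\[
\cL u=\cB_{-kl}+f,\qquad f\in O^4_{m-1}.
\]
Define $S(k,l)=-kl/\Lambda(\zeta,\xi)$, with $S(0,0)=0$. By \eqref{symbol},
\[
|S|\lesssim\frac{\min(|k|,|l|)^2}{\max(|k|,|l|)^2},\qquad\text{and so}\qquad\|\cB_S(U,V)\|_{j+2}\lesssim\|U\|_j\|V\|_3+\|U\|_3\|V\|_j .
\]
By \eqref{transport},
\[
\partial_t\cB_S=\cB_{i\zeta S}+G_1,\qquad\partial_t^2\cB_S=\cB_{-\zeta^2S}+G_2 .
\]
Here $G_1=\cB_S(R,P)+\cB_S(P,R)$, and $G_2$ is a sum of such terms with one extra derivative on $R$ or on $P$. For $n=0,1$ the bilinear estimate gives
\[
\|\partial_t^nG_1\|_{L^2H^{m+1-n}}+\|\partial_t^nG_2\|_{L^2H^{m-n}}\lesssim\rho^{3-\sigma},\qquad\|(G_1,G_2)\|_{L^2H^3}\lesssim\rho^{4-\sigma}.
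\]

Call a function a {\em remainder} if on every window it is $O(\rho^{3-\sigma})$ in $L^2H^m$ and $O(\rho^{4-\sigma})$ in $L^2H^1$. The difference $\tilde u=u-\cB_S$ satisfies
\[
\cL\tilde u=f-G_2+\mu\partial_s^2G_1 .
\]
Apply \eqref{transfer} to $\partial_s\tilde u$ with $d=4-\sigma$, and to $\partial_s^{m-1}\tilde u$ and $\partial_t\partial_s^{m-2}\tilde u$ with $d=3-\sigma$. It follows that $\tilde u_s,\tilde u_{st},\tilde u_t,\tilde u_{tt}$ are remainders, apart from the means of the last two. These means are $O(\rho^{4-\sigma})$ as well. Indeed $\int\tilde u_{tt}=\int\cL\tilde u$. Also, \eqref{mean} and $S(k,k)=\frac14$ show that $\int u_t$ and $\int\cB_{i\zeta S}=\frac12\int P_s\cdot P^\vee$ both equal $\int y_s\cdot y_{st}+O(\rho^{4-\sigma})$.

The linear part of $\beta$ is $\frac12((\kappa-1)u+\mu u_t)$. The nonlinear terms in $\beta_s$ and $g$ are products of an element of $O^2_m$ with one of $u_s,u_{st},u_t,u_{tt}$. These four functions are $O(\rho^{1-\sigma})$ in $L^2H^m$ and $O(\rho^{2-\sigma})$ in $C^1$, so the products are remainders. Therefore, with
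\[
B=(\kappa-1+i\mu\zeta)S,\qquad\beta^{(2)}=\tfrac12\cB_B,\qquad g^{(2)}=\cB_{ikB},
\]
both $(\beta-\beta^{(2)})_s$ and $g-g^{(2)}$ are remainders. By Step 1,
\begin{equation}\label{flux}
\frac{d\cE}{dt}=\cF(P)+O_{L^1}(\rho^{4-\sigma}),\qquad\cF(P):=I(\beta^{(2)},g^{(2)}).
\end{equation}

We need three properties of the symmetric symbol $B$. Since $\zeta^2-\xi^2=4kl$, direct computation gives $\xi^2B=-kl+4klS$ and the first formula below. The other two follow from this identity and the bound on $S$:
\begin{equation}\label{B}
\operatorname{Im}B=4\mu\zeta|S|^2,\qquad|B|\lesssim\frac{\min(|k|,|l|)^2}{\max(|k|,|l|)},\qquad B=-\frac lk+O\Big(\frac{l^2}{k^2}\Big)\ \text{ if }|k|\ge2|l|>0 .
\end{equation}

\step{3}{The Resonant Terms} Write $\Pi=(P_k\cdot P_l)(P_n\cdot P_j)$. Then
\[
\cF=\frac i2\sum_{k-l+n+j=0}j^{2m}(l-j)B(k,l)\,\Pi+\frac i2\sum_{k-l-n+j=0}j^{2m}kB(k,l)\,\Pi .
\]
The first sum comes from $\beta^{(2)}P_s+\frac12g^{(2)}P$, where we used $n+k=l-j$. The second comes from $\frac12g^{(2)}P^\vee$.

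Under the free flow $P_t=P_s$, the monomial $\Pi$ oscillates with frequency $k+l+n+j$. In the first sum this is $2l$, and $B(k,0)=0$, so there are no resonant terms. In the second sum it is $2(k+j)$, so the resonant terms have $j=-k$ and $n=-l$. Their sum is real. Symmetrizing in $k,l$ and using \eqref{B}, we find that it equals
\begin{equation}\label{sign}
\cF_{\rm res}=-\mu\sum_{k,l}(k+l)\big(k^{2m+1}+l^{2m+1}\big)\,|S(k,l)|^2\,|P_k\cdot P_l|^2\le0 .
\end{equation}
To remove the other terms, define the real quartic form
\[
\cK(P)=\sum_{\substack{k-l+n+j=0\\ l\ne0}}M_1\Pi+\sum_{\substack{k-l-n+j=0\\ k+j\ne0}}M_2\Pi,\qquad M_1=\frac{j^{2m}(l-j)B}{4l},\quad M_2=\frac{j^{2m}kB}{4(k+j)} .
\]
Its differential satisfies $D\cK(P)[P_s]=\cF-\cF_{\rm res}$. By \eqref{transport}, \eqref{flux} and \eqref{sign},
\begin{equation}\label{modified}
\frac d{dt}(\cE-\cK)\le-D\cK(P)[R]+O_{L^1}(\rho^{4-\sigma}).
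\end{equation}

\step{4}{Structure of the Correction} Let $K$ and $K_3$ be the largest and the third largest of $\langle k\rangle,\langle l\rangle,\langle n\rangle,\langle j\rangle$. The constraint in each sum makes the two largest comparable. We say that a symbol is of {\em lower order} if it is $O(K^{2m-1}K_3^3)$.

Both $M_1$ and $M_2$ are $O(j^{2m}K^2)$. They are thus of lower order unless $K>10K_3$ and $j$ is one of the two large frequencies. In that case let $j'$ be the other large frequency. By \eqref{B}, the following hold modulo lower order.
\begin{itemize}\setlength\itemsep{.1em}
\item If $j'=l$, then $M_1\equiv0$, since $|B/l|\lesssim K_3^2/K^2$ and $|l-j|\lesssim K_3$.
\item If $j'=k$, then $M_1\equiv-\frac14j^{2m}$.
\item If $j'=n$, we may symmetrize $M_1$ in $n$ and $j$. Since $n+j=l-k$, this gives
\[
\frac B{8l}\Big(l(j^{2m}+n^{2m})-j^{2m+1}-n^{2m+1}\Big)\equiv\frac B{8l}\big(2l-(2m+1)(l-k)\big)j^{2m}.
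\]
\item If $j'=l$ or $j'=n$, then $M_2\equiv0$, since $|k+j|\sim K$ and $|kB|\lesssim K_3^2$.
\item If $j'=k$, then $M_2\equiv-\dfrac l{4(l+n)}\,j^{2m}$.
\end{itemize}
In the three nonzero cases, $j+j'$ is a signed sum of the two small frequencies $l_1,l_2$. The coefficient of $j^{2m}$ depends only on $l_1,l_2$ and is $O(\langle l_1\rangle+\langle l_2\rangle)$. We may therefore replace $j^{2m}$ by $(ij)^m(ij')^m$, with a lower order error.

Next we drop the restriction that $j$ and $j'$ be large. This adds terms with $|j|,|j'|\lesssim\langle l_1\rangle+\langle l_2\rangle$, whose symbols are $O\big(|jj'|^{m-1}(\langle l_1\rangle+\langle l_2\rangle)^3\big)$. We arrive at
\begin{equation}\label{split}
\cK(P)=\int\Gamma(P,P)\,\partial_s^mP\cdot\partial_s^mP+\cK'(P).
\end{equation}
Here $\Gamma$ is a matrix-valued bilinear operator with $\|\Gamma(U,V)\|_{W^{1,\infty}}\lesssim\|U\|_3\|V\|_3$. Each piece of $\cK'$ is bounded by the product of one $H^m$ norm, one $H^{m-1}$ norm and two $H^4$ norms of its four arguments. The $H^m$ and $H^{m-1}$ norms can be interchanged.

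\step{5}{Conclusion} By \eqref{split}, $|\cK|\lesssim\|P\|_4^2\|P\|_m^2\lesssim\rho$. In $D\cK'(P)[R]$ we never need to put $R$ in $H^m$. In the differential of the first term of \eqref{split}, write $\partial_s^mR=\beta\partial_s^{m+1}P+R'$. The two terms containing $\partial_s^{m+1}P$ combine to $-\int(\beta\Gamma)_s\,\partial_s^mP\cdot\partial_s^mP$. Since $\|P\|_m\le1$, we get
\[
|D\cK(P)[R]|\lesssim\|P\|_4\|R\|_4+\|P\|_4^2\big(\|R\|_{m-1}+\|R'\|+\|\beta\|_2\big).
\]
By \eqref{comm} and Lemma \ref{quadratic}, the expression in parentheses is $O(\rho^{2-\sigma})$ in $L^2$ of the window. So the right side of \eqref{modified} is $O(\rho^{4-\sigma})$ in $L^1$ of each window. Covering $[t_1,t_2]$ by windows proves the theorem.\qed

\section{Dissipation and the Distance to the Whirls}\label{loj}
\subsection{Statement of the Theorem}
\begin{theorem}\label{th:loj}
Assume \eqref{H}. Let $[t_0,t_0+L]\subset[0,T]$ be a window with $A^2:=E(t_0)>0$, and let $\Delta=E(t_0)-E(t_0+L)$. There is an integer $k$ with $|k|\lesssim A^{-2/m}$ such that
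\begin{equation}\label{LS}
|A^2-\Phi(kJ)|\lesssim\Delta^{1-\sigma}/A^2 .
\end{equation}
If $\Delta\le A^5$, then in addition $kJ\sim A^2$ and $|k|^mA\lesssim1$, and for some $\vartheta$
\begin{equation}\label{close}
\sup_{[t_0,t_0+L]}\|\nabla(r-r^{k,kJ,\vartheta})\|\le\Delta^{1/4}.
\end{equation}
\end{theorem}

\subsection{Outline of the Proof}
If $\Delta$ is small, the strain is nearly constant in time, and by \eqref{strain} so is $Q$. To leading order $Q$ has the form $F(t+s)\cdot F(t-s)$. Such a product is independent of $t$ only when $F$ is a single exponential. We make this quantitative for the difference between $r$ and an exact whirl. Following the characteristics of the whirl avoids a loss of derivatives.

\subsection{Proof of Theorem \ref{th:loj}}
In this section $y$ is $\C$-valued, and Fourier coefficients are complex numbers. All suprema are over the window. By \eqref{H}, \eqref{energy} and interpolation,
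\[
\|(\nabla y,u)\|_{C^{10}}\lesssim A^{1-\sigma},\qquad h:=\|u_t\|_{C^5}\lesssim\Delta^{1/2-\sigma}.
\]
If $h>A^2$, then \eqref{LS} holds with $k=0$, and $\Delta>A^5$. So we assume that $h\le A^2$. From \eqref{strain},
\begin{equation}\label{static}
\hat N(\nu,0)_{ss}=-Q+O(h),\qquad Q_t=O(h).
\end{equation}

\step{1}{Comparison of Strains} Let $r_*$ be the rest state, or a whirl with $\|(x_*,y_*)\|_{C^4}\lesssim A^{1-\sigma}$. Put
\[
z=y-y_*,\qquad V=\sup\|\nabla z\|_1,\qquad d=\sup\|u-u_*\|_2 .
\]
Then $\|Q-Q_*\|\lesssim A^{1-\sigma}(V+d+h)$. Subtract the equation $\hat N(\nu_*,0)_{ss}=-Q_*$ from \eqref{static}, and use \eqref{mean} for the mean of $u-u_*$. This gives $d\lesssim A^{1-\sigma}(V+d)+h$. Also, $(1+x_s)x_{st}=\nu\nu_t-y_s\cdot y_{st}$ and $y_{*s}\cdot y_{*st}=0$. Hence
\begin{equation}\label{slaved}
d+\sup\|\nabla(x-x_*)\|\lesssim A^{1-\sigma}V+h .
\end{equation}

\step{2}{Choice of the Whirl} With $r_*$ the rest state, \eqref{slaved} gives $\|\nabla x\|\lesssim A^{2-\sigma}$. Thus $\|p(t_0)\|\sim A$ by \eqref{coercive}. Let $p_k$ be a Fourier coefficient of $p(t_0)$ of largest modulus. Then $k\ne0$, because $p$ has mean zero. Since $\sum|p_n|^2\le|p_k|\sum|p_n|$ and $\|p\|_m\lesssim1$,
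\begin{equation}\label{pk}
A^{1+\sigma}\lesssim|p_k|\lesssim A,\qquad|k|^m|p_k|\lesssim1,\qquad|k|\lesssim A^{-2/m}.
\end{equation}
From now on $r_*=r^{k,b,\vartheta}$, with $b$ and $\vartheta$ chosen so that the $k$th coefficient of $p_*(t_0)$ is $p_k$. Its amplitude is $\alpha\sim|p_k|$, so Step 1 applies to it.

\step{3}{Propagation of the Difference} We have $z_{tt}=(a_*z_s)_s+((a-a_*)y_s)_s$. So $U=z_{st}+c_*z_{ss}$ satisfies
\[
U_t-c_*U_s=(2a_*'-c_*c_*')z_{ss}+a_*''z_s+((a-a_*)y_s)_{ss}.
\]
By \eqref{slaved}, the right side is $O(A^{1-\sigma}(V+h))$ in $L^2(\T)$. We straighten the characteristics by setting
\[
\theta(s)=\bar c\int_0^s\frac{ds'}{c_*(s')},\qquad\phi=\bar c\,(t-t_0),\qquad\bar c=\Big(\int\frac1{c_*}\Big)^{-1}.
\]
Then $\theta$ is an odd diffeomorphism of $\T$, and $\theta'$ and $\bar c$ are $1+O(A^2)$. In particular the range $0\le\phi\le2\pi$ lies inside the window. Define $U^0$ by $U^0(\theta(s))=U(s,t_0)$. Integration along characteristics gives
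\begin{equation}\label{char}
\sup\|U-U^0(\phi+\theta)\|\lesssim A^{1-\sigma}(V+h).
\end{equation}
By parity, $\|U\|^2=\|z_{st}\|^2+\|c_*z_{ss}\|^2$. Thus $V\sim\sup\|U\|$, and \eqref{char} yields
\begin{equation}\label{VU}
V\lesssim\|U^0\|+h .
\end{equation}
At $t_0$ we have $U=(p-p_*)_s+(c_*-1)z_{ss}$, and the $k$th coefficient of the first term vanishes. Since $e^{-ik\theta}\theta'=e^{-iks}+O(A^{2-\sigma})$, it follows that
\begin{equation}\label{Uk}
|U^0_k|\lesssim A^{2-\sigma}V\lesssim A^{3-\sigma}.
\end{equation}

\step{4}{What the Dissipation Observes} Let $F_*=y_{*st}+c_*y_{*ss}$. By parity,
\[
|y_{st}|^2-a_*|y_{ss}|^2=(F_*+U)\cdot(F_*+U)^\vee .
\]
The remaining terms of $Q$ are at least cubic. Hence, in $L^2(\T)$,
\[
Q-Q_*=F_*\cdot U^\vee+U\cdot F_*^\vee+U\cdot U^\vee+O\big(A^{2-\sigma}(V+h)\big).
\]
By Section \ref{whirls}, $F_*=ikp_ke^{ik(\phi+\theta)}+O(A^{3-\sigma})$ uniformly. The functions $F_*$, $U$ and $U^0$ are uniformly $O(A^{1-\sigma})$. Put
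\[
F(\theta)=ikp_ke^{ik\theta}+U^0(\theta),\qquad G(\theta,\phi)=F(\phi+\theta)\cdot F(\phi-\theta).
\]
Using \eqref{char}, we find
\[
Q-Q_*=G-k^2|p_k|^2\cos2k\theta+O\big(A^{2-\sigma}(V+h)\big).
\]
Let $\tilde G$ be $G$ minus its mean in $\phi$. Since $Q_*$ does not depend on time and $Q_t=O(h)$,
\begin{equation}\label{G}
\|\tilde G\|_{L^2(\T^2)}\lesssim A^{2-\sigma}V+h .
\end{equation}

For $n\ne k$, the coefficient of $e^{-ik(\phi+\theta)}e^{in(\phi-\theta)}$ in $\tilde G$ is $\frac12(\bar F_kF_n+F_{-k}\bar F_{-n})$. Taking $n=-k$ gives $|F_k||F_{-k}|\le\|\tilde G\|$. Taking all $n\ne k$ then gives
\[
|F_k|\Big(\sum_{n\ne k}|F_n|^2\Big)^{1/2}\le2\|\tilde G\|+|F_{-k}|\,\|F\|\le3\,\frac{\|F\|}{|F_k|}\,\|\tilde G\| .
\]
Here $\|F\|\lesssim A^{1-\sigma}$, and $|F_k|\gtrsim A^{1+\sigma}$ by \eqref{pk} and \eqref{Uk}. Also $F_n=U^0_n$ for $n\ne k$. Combining this with \eqref{VU}, \eqref{Uk} and \eqref{G}, we get $V\lesssim A^{1-\sigma}V+A^{-1-\sigma}h$. The first term is absorbed, and \eqref{slaved} gives
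\begin{equation}\label{delta}
\delta:=\sup\|\nabla(r-r_*)\|\lesssim A^{-1-\sigma}h\lesssim\Delta^{1/2-\sigma}/A .
\end{equation}
The last inequality uses $\Delta\le A^2$.

\step{5}{The Energy Gap} The whirl is a critical point of $E-\omega J$, with $\omega=k\Phi'(b)$. Therefore
\[
A^2-\Phi(b)-\Phi'(b)(kJ-b)=O(|k|\delta^2),\qquad|kJ-b|\lesssim|k|A\delta .
\]
Taylor's formula for $\Phi$ gives $|A^2-\Phi(kJ)|\lesssim|k|\delta^2$. With \eqref{pk} and \eqref{delta}, this is \eqref{LS}.

Now suppose that $\Delta\le A^5$. Then $|k|\delta\lesssim\Delta^{3/10-\sigma}\ll A$. It follows that $\alpha\sim A$ and $kJ\sim b\sim A^2$, and \eqref{pk} gives $|k|^mA\lesssim1$. Finally, replace $b$ by $kJ$, keeping the phase at time $t_0$. This changes $\alpha$ by $O(|k|\delta)$, and it changes $\nabla r_*$ by the same order throughout the window. This proves \eqref{close}.\qed

\section{Global Solutions for Small Data}\label{global}
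\subsection{Statement of the Theorem}
\begin{theorem}\label{th:global}
Assume \eqref{law}, and let $m$ be a sufficiently large even integer. There are $m_0\in\mathbb N$ and $\ve_0>0$ such that, for all admissible data with
\[
\ve=\|(x_0,y_0,x_1,y_1)\|_{m_0}\le\ve_0,
\]
problem \eqref{string} has a unique smooth solution for all $t\ge0$. It satisfies $\sup_{t\ge L}\cX(t)\lesssim\ve^{1/(2m)}$.
\end{theorem}

\subsection{Outline of the Proof}
We cut the time axis into windows. Inequality \eqref{LS} limits the number of windows in which the energy loss is not extremely small, and on these the error in Theorem \ref{th:nf} is summable. The other windows lie in blocks, one for each mode $k$, on which the solution is very close to a whirl. On a block we differentiate in time in the rotating frame. This derivative annihilates the whirl, so every error term contains a factor that is controlled by the energy loss.

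\subsection{Proof of Theorem \ref{th:global}}
Assume \eqref{H}, and fix $t\in[L,T]$. We show that $\cE(t)\lesssim\ve^{1/m}$. We may suppose that $E(t)>0$, since otherwise $\cE(t)=0$.

Let $t_n=t_0+nL$, where $t_0\in[L,2L)$ is chosen so that $t$ is a grid point. We consider the windows $[t_n,t_{n+1}]\subset[t_0,t]$, and put $E_n=E(t_n)$ and $\Delta_n=E_n-E_{n+1}$. To each window we assign one integer $k$ given by Theorem \ref{th:loj}, called its {\em label}.

\step{1}{Counting Windows} For dyadic numbers $\mathsf d\le\mathsf e$,
\begin{equation}\label{count}
\#\{n:\ \mathsf e\le E_n<2\mathsf e,\ \ \mathsf d\le\Delta_n<2\mathsf d\}\lesssim\mathsf e^{-1}\mathsf d^{-\sigma}.
\end{equation}
Indeed, these $E_n$ are separated from each other by at least $\mathsf d$. By \eqref{LS}, each lies within $C\mathsf d^{1-\sigma}/\mathsf e$ of one of $O(\mathsf e^{-1/m})$ numbers $\Phi(kJ)$.

Call a window {\em slow} if $\Delta_n\le E_n^{40}$. Since $E_n\lesssim\ve^2$ and $40\sigma\le\frac14$, \eqref{count} gives
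\begin{equation}\label{fast}
\sum_{n\text{ not slow}}E_n^{3/2}\lesssim\sum_{\mathsf e\lesssim\ve^2}\mathsf e^{1/2-40\sigma}\lesssim\ve^{1/2}.
\end{equation}

\step{2}{Blocks} Let $k$ be the label of some slow window, and put $e_k=\Phi(kJ)$. The {\em block} $\mathcal I_k$ is the smallest interval that contains all slow windows with label $k$. By Theorem \ref{th:loj},
\begin{equation}\label{ek}
e_k\sim kJ,\qquad e_k\lesssim\min(\ve^2,|k|^{-2m}).
\end{equation}
Apply \eqref{LS} to the first and last windows of the block. As $E$ is monotone, $|E-e_k|\lesssim e_k^{38}$ on all of $\mathcal I_k$. So every window in the block has $\Delta_n\lesssim e_k^{38}$, and its label $k'$ satisfies $|\Phi(k'J)-e_k|\lesssim e_k^{36}$. But $|J|\sim e_k/|k|\gtrsim e_k^2$, so $k'=k$. In particular, different blocks have no window in common. Moreover, by \eqref{count},
\begin{equation}\label{blocksum}
\sum_{\text{windows in }\mathcal I_k}\Delta_n^{1/12}\lesssim e_k^{-1}\,e_k^{38(1/12-\sigma)}\le e_k .
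\end{equation}

\step{3}{Derivatives in the Rotating Frame} Fix a block. Put $A=\sqrt{e_k}$ and $\omega=k\Phi'(kJ)$, so that $|\omega|\lesssim A^{-1/m}$. On functions with values in $\R\times\C$, define
\[
Z=\partial_t-\omega\mathsf R,\qquad\mathsf R(f,g)=(0,ig).
\]
Then $Z(aq)=a_tq+aZq$ and $\partial_t(f\cdot g)=Zf\cdot g+f\cdot Zg$. The operator $Z$ annihilates each of the whirls $r^{k,kJ,\vartheta}$.

Consider one window of the block. Let $r_*$ be the whirl in \eqref{close}, and put $v=r-r_*$ and $\delta=\Delta_n^{1/4}$. Note that $\delta\le A^5$. We have $|\nabla v|_0\lesssim\delta$. We also have $|\nabla v|_m\lesssim1$, by \eqref{H}, Lemma \ref{quadratic} and $|k|^mA\lesssim1$. Thus
\begin{equation}\label{interp}
|\nabla v|_{m-j}\lesssim\delta^{j/m}\quad(0\le j\le m),\qquad|\omega|\,\delta^{1/m}\lesssim A^{4/m}.
\end{equation}
Similarly $|u_t|_0\lesssim\delta$ and $|u_t|_m+|a|_m\lesssim1$, and $a_t$ is a combination of $u_t$ and $u_{tt}$. Since $Z^jq=Z^jv_s$ for $j\ge1$, interpolation gives
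\[
|(Z^jq,\ \partial_t^ja,\ \partial_t^ju,\ \partial_t^ju_t)|_l\lesssim\delta^{1-(j+l)/m}\qquad(j\ge1,\ j+l\le m).
\]
Call these functions {\em factors of order $j$}, and let $\partial_s$ raise the order by one. A factor of order at most $m$ is bounded in $L^2$. A factor of order at most $m/2+1$ is $O(\delta^{1/3})$ in $L^\infty$. Consequently,
\begin{equation}\label{rule}
\begin{gathered}
\text{a product of two or more factors, each of order at most $m$ and}\\
\text{of total order at most $m+1$, is $O(\delta^{1/3})$ in $L^2$ of the window.}
\end{gathered}
\end{equation}
Let $\varphi=Z^mr=Z^mv$. Expanding $Z^m$ and using \eqref{interp}, with $|v|_0\lesssim\delta$ for the undifferentiated term, we get
\begin{equation}\label{phi}
|\nabla\varphi-\partial_t^m\nabla v|_0+|\omega\varphi|_0\lesssim A^{4/m},\qquad|\nabla\varphi|_0+|Z\varphi|_0\lesssim1 .
\end{equation}

\step{4}{The Energy in the Rotating Frame} Applying $Z^m$ to $r_{tt}=(aq)_s$ gives
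\[
\varphi_{tt}-(a\varphi_s)_s=\sum_{j=1}^m\binom mj\big(\partial_t^ja\;Z^{m-j}q\big)_s .
\]
Multiply by $Z\varphi$ and integrate over $\T$. By \eqref{rule} and \eqref{phi}, the terms with $j<m$ contribute $O(\delta^{1/3})$ in $L^1$ of the window. So does $\frac12\int a_t|\varphi_s|^2$. Hence
\[
\frac d{dt}\int\Big(\tfrac12|\varphi_t|^2+\tfrac12a|\varphi_s|^2-\omega\,\varphi_t\cdot\mathsf R\varphi\Big)=-\int\partial_t^ma\;\big(q\cdot Z^{m+1}q\big)+O_{L^1}(\delta^{1/3}).
\]
Let $a_1,a_2$ be the partial derivatives of $\hat N(\nu,\nu_t)/\nu$ with respect to $\nu$ and $\nu_t$, so that $a_2>0$. Differentiating $|q|^2=\nu^2$ and $a$ in time, and using \eqref{rule}, we find
\[
q\cdot Z^{m+1}q=\nu\,\partial_t^{m+1}u+O_{L^2}(\delta^{1/3}),\qquad\partial_t^ma=a_1\partial_t^mu+a_2\partial_t^{m+1}u+O_{L^2}(\delta^{1/3}).
\]
The term with $a_2$ is dissipative, and the term with $a_1$ is a time derivative up to $O_{L^1}(\delta^{1/3})$. Therefore
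\[
H=\int\Big(\tfrac12|\varphi_t|^2+\tfrac12a|\varphi_s|^2-\omega\,\varphi_t\cdot\mathsf R\varphi+\tfrac12\nu a_1(\partial_t^mu)^2\Big)
\]
increases by at most $C\Delta_n^{1/12}$ on any subinterval of the $n$th window. The definition of $H$ is the same throughout the block. By \eqref{blocksum},
\begin{equation}\label{Hgrowth}
H(t'')\le H(t')+Ce_k\qquad(t'\le t''\text{ in }\mathcal I_k).
\end{equation}

\step{5}{Comparison of the Two Energies} The number $\cE_*=\frac12\|\partial_s^mp_*\|^2$ depends only on $k$ and $J$. We claim that on each window of the block
\begin{equation}\label{match}
\cE=H+\cE_*+O_{L^1}(\rho^{4/m}).
\end{equation}
Let $z=y-y_*$. By Lemma \ref{quadratic}, $\partial_t^m\nabla x$ and $\partial_t^mu$ are $O(\rho^{1/2})$ in $L^2$, and $a-1=O(\rho)$ uniformly. Also $A\lesssim\rho$. So \eqref{phi} gives $H=\frac12\|\partial_t^m\nabla z\|^2+O_{L^1}(\rho^{4/m})$. Next,
\[
|z_{tt}-z_{ss}|_{m-1}\lesssim|(a-1)y_s|_m+|(a_*-1)y_{*s}|_m\lesssim\rho .
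\]
Since $m$ is even, we may replace $\partial_t^m\nabla z$ by $\partial_s^m\nabla z$. This gives
\[
H=\tfrac12\|\partial_s^m(p-p_*)\|^2+O_{L^1}(\rho^{4/m}).
\]
Finally $\|P-p\|_m\lesssim\rho$, and the cross term satisfies
\[
\Big|\int\partial_s^m(p-p_*)\cdot\partial_s^mp_*\Big|\le\|p-p_*\|_{m-1}\|p_*\|_{m+1}=O_{L^1}(\delta^{1/m}|k|)=O_{L^1}(A^{4/m}).
\]
This proves \eqref{match}.

Write $\mathcal I_k=[t_k^-,t_k^+]$. By \eqref{match}, the first and the last window of the block each contain a time at which $|\cE-H-\cE_*|\lesssim\rho^{4/m}$. We use \eqref{Hgrowth} between these two times, and Theorem \ref{th:nf} on the two remaining pieces. If the block is a single window, Theorem \ref{th:nf} alone suffices. In either case,
\begin{equation}\label{across}
\cE(t_k^+)\le\cE(t_k^-)+C\rho(t_k^-)^{4/m}.
\end{equation}

\step{6}{Closing the Argument} The complement of the blocks in $[t_0,t]$ is a union of intervals that contain no slow window. Each begins at $t_0$ or at some $t_k^+$. We apply Theorem \ref{th:nf} on these intervals and \eqref{across} on the blocks. Since $\cE(t_0)\lesssim\ve^2$ and $\rho$ is nonincreasing, Lemma \ref{quadratic}(iii) gives
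\[
\cE(t)\lesssim\ve^{1/4}+\sum_{n\text{ not slow}}E_n^{3/2}+\sum_k\Big(e_k^{2/m}+\ve^{1/m}e^{-\lambda t_k^-/m}\Big).
\]
The first sum is bounded by \eqref{fast}. In the second, $e_k^{2/m}\lesssim\ve^{2/m}k^{-2}$ by \eqref{ek}, and the $t_k^-$ are distinct grid points. Hence $\cE(t)\lesssim\ve^{1/m}$.

It follows that $\|P\|_m+\|p\|_m\lesssim\ve^{1/(2m)}$ on $[0,T]$. The equation $y_{tt}-y_{ss}=((a-1)y_s)_s$ converts time derivatives to space derivatives, so
\[
|\nabla y|_m\lesssim\sup\|p\|_m+|(a-1)y_s|_m\lesssim\ve^{1/(2m)}.
\]
By Lemma \ref{quadratic}, $[u]_{m-1}\lesssim\rho^{1/2}$. Thus \eqref{H} implies $\cX\le C\ve^{1/(2m)}\le\eta/2$ on $[L,T]$.

By Proposition \ref{local}, \eqref{H} holds for $T=2L$. Since $\cX$ is continuous, it holds for every $T<T^*$. The continuation criterion now gives $T^*=\infty$.\qed

\section{Convergence to a Whirl or to Rest}\label{asym}
\subsection{Statement of the Theorem}
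\begin{theorem}\label{th:asym}
Assume \eqref{law} and fix an integer $\ell\ge2$. If $m$ is large enough in terms of $\ell$, then every solution given by Theorem \ref{th:global} behaves as follows for $t\ge1$. The positive constants $C,C'$ may depend on the solution.
\begin{enumerate}
\item[(a)] If $J\ne0$, there are $k\in\mathbb Z$ with $kJ>0$ and $\vartheta\in\R$ such that
\[
\|\nabla(r-r^{k,kJ,\vartheta})(t)\|_{C^\ell(\T)}\le Ct^{-\ell}.
\]
\item[(b)] If $J=0$, then $\nabla(x,y)\to0$ in $C^\ell(\T)$ and $E(t)\le Ct^{-1+1/\ell}$. If moreover $(y_0,y_1)\ne0$, then $E(t)\ge C't^{-1-1/\ell}$.
\end{enumerate}
\end{theorem}

\begin{remark}
All planar motions fall under (b). However, $J\ne0$ on an open dense set of data, so a generic small motion never comes to rest.
\end{remark}

\subsection{Outline of the Proof}
Inequality \eqref{LS} now holds on every window, and it becomes a recursion for the energy. The lower bound in (b) holds because the wave speed varies at a rate that is quadratic in the amplitude.

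\subsection{Proof of Theorem \ref{th:asym}}
Let $E_n=E(nL)$ and $\Delta_n=E_n-E_{n+1}$. We use an elementary fact: if $f_n\ge0$ and $f_{n+1}\le f_n-C^{-1}f_n^{1+\gamma}$ with $\gamma>0$, then $f_n=O(n^{-1/\gamma})$.

\step{1}{Nonzero Angular Momentum} Since $E\gtrsim|J|$, the energy has a limit $E_\infty>0$, and $\Delta_n\to0$. By \eqref{LS}, the label of the $n$th window is eventually a constant $k$, with $\Phi(kJ)=E_\infty$. Then $E_n-E_\infty\le C\Delta_n^{1-\sigma}$, and so
\[
\Delta_n\le E_n-E_\infty\le Cn^{1-1/\sigma}.
\]
For large $n$, \eqref{close} holds on the $n$th window with some phase $\vartheta_n$. Consecutive windows share an endpoint, so
\[
|e^{i\vartheta_{n+1}}-e^{i\vartheta_n}|\le C\big(\Delta_n^{1/4}+\Delta_{n+1}^{1/4}\big).
\]
This is summable. Hence $e^{i\vartheta_n}\to e^{i\vartheta}$, and $\|\nabla(r-r^{k,kJ,\vartheta})(t)\|\le Ct^{-1/(5\sigma)}$. The same difference is bounded in $H^m$ on each window. If $m\ge2\ell+4$, interpolation bounds its $C^\ell$ norm by $Ct^{-1/(10\sigma)}$. Since $\sigma=C_0/m$, this proves (a).

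\step{2}{Zero Angular Momentum} Now \eqref{LS} reads $E_n^2\lesssim\Delta_n^{1-\sigma}$. Thus $E_n\lesssim n^{-(1-\sigma)/(1+\sigma)}$, which is the upper bound in (b). Convergence in $C^\ell$ follows by interpolation.

For the lower bound, let $E^\perp=\frac12\int(|y_t|^2+a|y_s|^2)$, so that $E^\perp\lesssim E$. We have $dE^\perp/dt=\frac12\int a_t|y_s|^2$. Thus $E^\perp$ stays positive, and for $t\ge L$
\begin{equation}\label{perp}
\frac{dE^\perp}{dt}\ge-C\rho^{2-\sigma}E^\perp .
\end{equation}
As $\rho$ is small, this gives $e^{-\lambda t/2}\le CE^\perp(t)$. By Lemma \ref{quadratic}(i) and \eqref{coercive}, $E\lesssim E^\perp+\rho^3$. Lemma \ref{quadratic}(iii) then yields $\rho^2\le CE^\perp$. Inserting this in \eqref{perp} gives $dE^\perp/dt\ge-C(E^\perp)^{2-\sigma}$. Hence $E^\perp\ge C't^{-1/(1-\sigma)}$, which completes the proof.\qed

\begin{corollary}[Selection of the lowest mode]\label{cor}
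In Theorem \ref{th:asym}(a), the limiting mode satisfies $\Phi(kJ)\le E(0)$. In particular $|k|=1$ whenever $E(0)<\Phi(2|J|)$. Let $r_*=r^{k,b,\vartheta}$ be a whirl whose data satisfy $\ve<\ve_0$.
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] If $|k|=1$, then solutions with nearby data stay close, in the energy norm, to the rotations of $r_*$, and they converge to a whirl of mode $k$.
\item[(ii)] If $|k|\ge2$, then there are data arbitrarily close to those of $r_*$, in $C^\infty$, whose solutions converge to a whirl of mode $k'$ with $|k'|<|k|$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion holds because $E$ is nonincreasing and $\Phi$ is increasing.

(i) Nearby data have $E(0)<\Phi(2|J|)$, so $E_\infty=\Phi(|J|)$. Every window then has $\Delta\le E(0)-\Phi(|J|)$, which tends to zero as the data approach those of $r_*$. By \eqref{LS} every label is $k$, and \eqref{close} gives the claim.

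(ii) By reflection we may take $k\ge2$. Add $\delta\sin s$ to $y_0$ and $i\delta\sin s$ to $y_1$. The whirl contains only frequencies divisible by $k$, so $J$ increases by exactly $\delta^2/2$. The first variation of $J$ vanishes, and hence so does that of $E$. Therefore
\[
E(0)=\Phi(b)+\tfrac12\delta^2(1+O(\alpha))+O(\delta^3),\qquad\Phi(kJ)=\Phi(b)+\tfrac k2\delta^2(1+O(\alpha^2))+O(\delta^4).
\]
For small $\delta\ne0$ we get $E(0)<\Phi(kJ)$, so the limiting mode is smaller than $k$.
\end{proof}

\section{Comments and Open Problems}\label{open}
\begin{itemize}
\item {\bf Regularity of the data.} Smallness is required in a Sobolev space of high order, which we have not tried to optimize. We also assume that the odd extension of the data is smooth. Treating the corner of a plucked string would need different arguments.
\item {\bf Exact rates.} In Theorem \ref{th:asym}, $m_0$ and $\ve_0$ depend on $\ell$. We do not know whether $E(t)\sim1/t$ holds, with no loss, for planar motions that are not purely longitudinal.
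\item {\bf The generic limit.} Corollary \ref{cor} suggests that an open dense set of small data converges to the lowest mode. We have proved this convergence only when $E(0)<\Phi(2|J|)$.
\item {\bf Large data.} In a large motion the tension may become negative. Equation \eqref{direction} then changes type, and even the right notion of solution is unclear.
\item {\bf Membranes.} A viscoelastic drumhead also has linearly undamped transverse waves. Our normal form uses the integer spectrum of the string, so it does not carry over.
\end{itemize}

\end{document}
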